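\documentclass[final,onecolumn]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath,amsfonts}
\usepackage[noadjust]{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\allowdisplaybreaks

\begin{document}
\title{Quantum Routing with Power-Law Interactions: Cut-Set Bound, Optimal Time and Entanglement Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how the time needed to permute the qubits of a $D$-dimensional lattice of side $L$ scales when sites at distance $r$ interact with strength at most $r^{-\alpha}$. Each site holds one data qubit and a fixed positive number of ancillas. For every $\alpha\ge D$, we show that the optimal time is $L^{\min\{1,(2\alpha-D)/3\}+o(1)}$. It is $\Theta(L)$ for $\alpha>\alpha_{\rm c}=\max\{D,(D+3)/2\}$, so that nearest-neighbor swaps are then order optimal. We first derive a cut-set bound on the entanglement that can be {\em accumulated} across a cut. It shows that in time $T$ the entropy of any region changes by at most a constant times $(1+T)$ times its boundary area whenever $\alpha>\alpha_{\rm c}$. The known area law for dynamics requires $\alpha>D+1$, and the new threshold is exact in dimensions one, two and three. We then construct an error-free {\em long hop} protocol that meets the bound below the threshold, up to a factor $L^{o(1)}$. It groups ancillas into arrays whose size grows with the lattice, and combines beamforming within arrays with spatial multiplexing across them.
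\end{abstract}

\section{Introduction} \label{sec:intro}

A quantum algorithm may call for gates between any two qubits, whereas the qubits of a device sit at fixed positions. The device must therefore rearrange their states, a task known as {\em quantum routing}~\cite{Bapat}. With nearest-neighbor interactions on a lattice of side $L$, a general permutation takes time of order $L$. Trapped ions, polar molecules and Rydberg atoms offer interactions that decay as $r^{-\alpha}$, and these can be much faster. For $\alpha<2D$, they carry a single qubit across a $D$-dimensional lattice in time polylogarithmic in $L$~\cite{TranGHZ}.

How much of this advantage is left when all the qubits have to move? This is a question about throughput, which light cones for a single signal do not answer. Its classical counterpart is the capacity scaling of wireless networks. In their study of backhaul networks, Dhillon and Caire~\cite{DC} let the number of antennas per node grow with the network. They limit the benefit of these antennas by a cut-set bound, evaluated over exponentially growing distance scales, and compare their use for beamforming over long hops with their use for multiplexing over short hops. We carry this idea over to quantum routing, where a group of entangled ancillas plays the part of an antenna array, and obtain matching exponents.

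The scope of the results should be kept in mind. They concern Hamiltonian evolution with individually programmable two-site couplings, without intermediate measurements. The exponent is determined for $\alpha\ge D$. This includes every power law for which the total interaction strength at a site stays bounded as the lattice grows.

\subsection{Related Work} \label{sec:related}

Nearest-neighbor swaps route any permutation in $O(L)$ steps~\cite{ACG}. The standard lower bound for Hamiltonian protocols divides the entanglement that must cross a cut by the largest rate at which it can be generated~\cite{Eldredge,Bapat}. This rate is at most a constant times the total strength of the couplings across the cut. Gong {\em et al.}~\cite{Gong} used this fact to show that, for $\alpha>D+1$, the entropy of a region changes at a rate at most proportional to its boundary area. The resulting bound on the routing time is $\Omega(L)$ for $\alpha>D+1$, but only $\Omega(L^{\alpha-D})$ for $D<\alpha<D+1$. As a bound on the instantaneous rate, it cannot be improved (see Section~\ref{sec:discussion}).

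Light cones do not close the gap. The Lieb--Robinson cone is linear only from $\alpha=2D+1$ onwards~\cite{TranGHZ,TranLR}. The Frobenius cone constrains permutations performed without ancillas~\cite{YLS}, and Shou {\em et al.}~\cite{Shou} recently showed that it becomes linear at $\alpha=D+1$. On the achievability side, Tran {\em et al.}~\cite{TranGHZ} gave the fast encoding into Greenberger--Horne--Zeilinger (GHZ) states that we use below. Hong and Lucas~\cite{HongLucas} transferred several qubits at once through collective modes, and Yin~\cite{Yin} obtained a square-root speedup for simulating circuits with all-to-all couplings ($\alpha=0$). To our knowledge, the exponent of the routing time was not known for any $D<\alpha<D+1$.

Several of our tools are borrowed. Conditioning on a few random variables to suppress correlations is known as pinning or correlation rounding~\cite{RT}. It was applied to quantum states by Brand\~ao and Harrow~\cite{BH}, and it yields an exponent $2/3$, as it does here, in the mean-field bounds of Jain {\em et al.}~\cite{JKR}. Our version estimates fields from a random sample, as in~\cite{AKK}, using the estimator of classical shadows~\cite{HKP}. The decomposition into scales is a form of Franceschetti's exponential stripping~\cite{Fra}, on which~\cite{DC} builds. The recursion in our protocol follows the hierarchical cooperation of \"Ozg\"ur {\em et al.}~\cite{OLT}, and its precoder is a Kashin representation~\cite{Kashin,LV}.

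\subsection{Novelty and Main Outcomes} \label{sec:novelty}

{\em Cut-set bound on accumulated entanglement.} In Section~\ref{sec:bound}, we follow the entanglement that would remain if a sparse random set of sites were measured. It stays close to the true entanglement, but obeys a much smaller speed limit. This gives a bound for arbitrary two-site couplings (Theorem~\ref{thm:cut}).

{\em Area law for entanglement growth.} For power laws with $\alpha>\alpha_{\rm c}$, the entropy of any region $A$ changes by $O((1+T)|\partial A|)$ in time $T$, from any initial state (Theorem~\ref{thm:area}). This covers dipolar interactions in the plane, which lie outside the range of~\cite{Gong}.

{\em Long hops vs.\ short hops.} In Section~\ref{sec:long}, we route every permutation exactly in time $L^{(2\alpha-D)/3+o(1)}$ for $D/2<\alpha<2D$, with one ancilla per site (Theorem~\ref{thm:long}). Section~\ref{sec:short} concludes that the better of this protocol and nearest-neighbor swapping has the optimal exponent for all $\alpha\ge D$ (Theorem~\ref{thm:main}).

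\section{System Model} \label{sec:model}

The sites form the cube $\Lambda=\{0,\dots,L-1\}^D$, where $L$ is a power of two, and $n=L^D$. The distance $|x-y|$ is measured in the maximum norm. For $A\subset\Lambda$, we denote by $\partial A$ the set of nearest-neighbor edges joining $A$ to $\Lambda\setminus A$. Each site has Hilbert space dimension $q$. A {\em protocol} is a piecewise continuous Hamiltonian
\begin{align}
H(t)=\sum_x h_x(t)+\sum_{\{x,y\}}h_{xy}(t),\qquad \|h_{xy}(t)\|\le J_{xy}=|x-y|^{-\alpha},
\label{eq:H}
\end{align}
in which each term acts on the indicated sites. The on-site terms may be arbitrarily large, although our protocols only need bounded ones.

For routing, each site consists of one data qubit and a fixed number $a\ge1$ of ancilla qubits, so that $q=2^{1+a}$. The ancillas start in $\ket0$. A protocol {\em routes} a permutation of $\Lambda$ if it permutes the data qubits accordingly, for every joint state of these qubits, and returns the ancillas to $\ket0$. The {\em routing time} $T^*(L)$ is the infimum of the times within which every permutation can be routed.

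The lower bound holds under a weaker requirement. Let each data qubit start in a Bell pair with its own idle reference qubit. A protocol {\em has fidelity $f$} if the final state $\rho$ of the data and references satisfies $\bra\chi\rho\ket\chi\ge f$, where $\chi$ is the ideal output.

Throughout, we write
\begin{align}
\gamma=\frac{2\alpha-D}{3},\qquad \alpha_{\rm c}=\max\Big\{D,\frac{D+3}{2}\Big\}.
\end{align}
The constants $C$, and those implied by the ordering notation, may depend on $D$, $\alpha$, $q$, and on fixed parameters such as $f$ and $\epsilon$. They never depend on $L$, the region, the time or the state.

\section{Information Theoretic Bound} \label{sec:bound}

Fix a nonempty proper subset $A\subset\Lambda$. Each side of the cut may also hold an idle reference system of any finite dimension. Let $\psi(t)$ be the joint pure state, and let $S_A(t)$ be its entanglement entropy across the cut. A mixed initial state is covered by placing its purification outside $A$.

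\subsection{Cut-Set Bound for General Couplings}

In this subsection, the $J_{xy}$ in~\eqref{eq:H} are arbitrary symmetric nonnegative numbers. For a bipartite pure state $\psi$ and a Hermitian operator $h$, let $\Gamma(\psi,h)$ be the derivative at $t=0$ of the entanglement entropy of $e^{-ith}\psi$. We need the following form of a standard calculation~\cite{Dur}.

\begin{lemma}[Entangling rate] \label{lem:rate}
The entanglement entropy is a continuously differentiable function of $\psi$. The rate $\Gamma(\psi,h)$ is linear in $h$, and vanishes if $h$ acts on one side only. For Hermitian $X$ and $Y$ on opposite sides,
\begin{align}
|\Gamma(\psi,X\otimes Y)|\le2\|X\|\sqrt{\Var_\psi(Y)}.
\label{eq:rate}
\end{align}
In particular, $|\Gamma(\psi,h)|\le C\|h\|$ if $h$ acts on at most four subsystems of dimension $q$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:rate}.
\end{IEEEproof}

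A large rate thus requires a strongly fluctuating collective field $Y$. Such a field can be estimated from a few sites. Fix numbers $p_x\in(0,1]$, and let $R$ contain each site $x$ independently with probability $p_x$. Choose an independent Haar-random orthonormal basis at each site. Suppose that the sites of $R$ are measured in their bases. We denote the probability of the outcome $\omega$ by $\pi_\omega$, and the resulting state by $\psi_\omega$. The expectation $\E$ is over $R$ and the bases.

\begin{lemma}[Sampling] \label{lem:sample}
For every state $\psi$ and all fixed Hermitian operators $Y_y$, with $Y_y$ acting on site $y$,
\begin{align}
\E\sum_\omega\pi_\omega\Var_{\psi_\omega}\Big(\sum_{y\notin R}Y_y\Big)\le4(q+1)^2\sum_y\frac{\|Y_y\|^2}{p_y}.
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:sample}.
\end{IEEEproof}

The measurement is never performed during the protocol. It only serves to define the function
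\begin{align}
\Phi(\psi)=\E\sum_\omega\pi_\omega S_A(\psi_\omega).
\end{align}
For given $R$ and bases, let $W$ be the isometry that acts at each $x\in R$ by $\ket{e_i}\mapsto\ket{e_i}\ket i_{M_x}$. Here $\{e_i\}$ is the basis at $x$, and $M_x$ is a new register of dimension $q$. Let $M$ be the collection of these registers, and let $A'$ consist of $A\setminus R$ and the reference on the side of $A$. In the state $W\psi$, the marginal on $A'M$ is classical on $M$, because the sites of $R$ are traced out. Hence
\begin{align}
\sum_\omega\pi_\omega S_A(\psi_\omega)=S(A'M)-S(M),
\label{eq:dilate}
\end{align}
where both terms on the right are entanglement entropies of $W\psi$. This quantity lies between $S(A')-|R|\ln q$ and $S(A')$. Moreover, $|S(A')-S_A(\psi)|\le|R|\ln q$. Therefore
\begin{align}
|\Phi(\psi)-S_A(\psi)|\le2\ln q\sum_xp_x.
\label{eq:close}
\end{align}

We now bound the derivative of $\Phi(\psi(t))$. By~\eqref{eq:dilate}, Lemma~\ref{lem:rate} and compactness of the set of bases, we may differentiate under $\E$. The derivative is linear in $H(t)$, so three kinds of terms can be treated separately.

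{\em (i) On-site terms.} If $x\notin R$, a unitary at $x$ changes neither $\pi_\omega$ nor $S_A(\psi_\omega)$. If $x\in R$, it has the same effect on these quantities as a rotation of the basis at $x$, which preserves Haar measure. Thus $\Phi$ is invariant under on-site unitaries, and these terms contribute zero.

{\em (ii) Terms $h_{xy}$ with an endpoint in $R$.} Let $W_{xy}$ be the part of $W$ acting at $x$ and $y$, and put $h'=W_{xy}h_{xy}W_{xy}^\dagger$. Then $Wh_{xy}\psi=h'W\psi$ and $\|h'\|\le J_{xy}$, and $h'$ acts on at most four subsystems of dimension $q$. By Lemma~\ref{lem:rate}, it changes each entropy in~\eqref{eq:dilate} at rate at most $CJ_{xy}$. An endpoint lies in $R$ with probability at most $p_x+p_y$. These terms therefore contribute at most $Cg\sum_xp_x$ in absolute value, where $g=\max_x\sum_{y\ne x}J_{xy}$.

{\em (iii) Terms $h_{xy}$ with $x,y\notin R$.} These commute with the measurement. They leave $\pi_\omega$ unchanged and act directly on $\psi_\omega$, so only pairs that cross the cut contribute. Give each crossing pair a fixed orientation, written $x\to y$. Expand $h_{xy}=\sum_{\nu=1}^{q^2}X_x^\nu\otimes Y_{xy}^\nu$, where the $X_x^\nu$ form a Hermitian basis at $x$ that is orthonormal in the Hilbert--Schmidt product. Then $\|X_x^\nu\|\le1$ and $\|Y_{xy}^\nu\|\le\sqrt qJ_{xy}$. The contribution is at most
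\begin{align}
\E\sum_\omega\pi_\omega\sum_{x\notin R}\sum_\nu\Big|\Gamma\Big(\psi_\omega,X_x^\nu\otimes\sum_{y\notin R:\,x\to y}Y_{xy}^\nu\Big)\Big|
&\stackrel{(a)}{\le}2\sum_{x,\nu}\Big[\E\sum_\omega\pi_\omega\Var_{\psi_\omega}\Big(\sum_{y\notin R:\,x\to y}Y_{xy}^\nu\Big)\Big]^{1/2}\nonumber\\
&\stackrel{(b)}{\le}C\sum_x\Big[\sum_{y:\,x\to y}\frac{J_{xy}^2}{p_y}\Big]^{1/2},
\end{align}
where $(a)$ uses~\eqref{eq:rate} and Jensen's inequality, and $(b)$ is Lemma~\ref{lem:sample}.

Integrating over time, and applying~\eqref{eq:close} at the two ends, proves the following.

\begin{theorem}[Cut-set bound] \label{thm:cut}
For all $p_x\in(0,1]$, every orientation of the crossing pairs, every initial state and every protocol,
\begin{align}
|S_A(T)-S_A(0)|\le C(1+gT)\sum_xp_x+CT\sum_x\Big[\sum_{y:\,x\to y}\frac{J_{xy}^2}{p_y}\Big]^{1/2},
\label{eq:cut}
\end{align}
where $C$ depends only on $q$.
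\end{theorem}

\subsection{Exponential Stripping}

Now let $J_{xy}=|x-y|^{-\alpha}$ with $\alpha>D$, so that $g=O(1)$. We choose the sampling probabilities one scale at a time. Since $A$ is arbitrary, we use cubes in place of the strips of~\cite{Fra,DC}.

For $r=2,4,\dots,L$, let $\mathcal Q_r$ be the family of cubes of side $r$ in $\Lambda$ whose lowest corner lies in $(r/2)\Z^D$. Each site belongs to at most $2^D$ cubes of $\mathcal Q_r$, and any two sites at distance at most $r/2$ share one. Assign each crossing pair to a smallest cube, from all these families, that contains it. If this cube has side $r$, then $|x-y|>r/4$, and so $J_{xy}\le4^\alpha r^{-\alpha}$.

For $Q\in\mathcal Q_r$, let $n_Q=\min\{|Q\cap A|,|Q\setminus A|\}$, and discard the cubes with $n_Q=0$. Orient the pairs assigned to $Q$ away from the smaller of its two parts, fixing one part in case of a tie. Set
\begin{align}
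k_Q=\big(n_Q\,r^{D-\alpha}\big)^{2/3},\qquad p_x=\max_{Q\ni x}\frac{k_Q}{|Q|}.
\end{align}
We have $p_x\le1$ because $k_Q\le n_Q$, and $p_x>0$ because $\Lambda$ is one of the cubes. Clearly $\sum_xp_x\le\sum_Qk_Q$. By subadditivity of the square root,
\begin{align}
\sum_x\Big[\sum_{y:\,x\to y}\frac{J_{xy}^2}{p_y}\Big]^{1/2}
\le C\sum_r\sum_{Q\in\mathcal Q_r}n_Q\Big[r^D\,r^{-2\alpha}\,\frac{r^D}{k_Q}\Big]^{1/2}=C\sum_Qk_Q.
\label{eq:second}
\end{align}

To estimate $\sum_Qk_Q$, we use the edge-isoperimetric inequality of Bollob\'as and Leader~\cite{BL}. It states that a set of $v\le r^D/2$ vertices of a grid cube of side $r$ has at least $\min_{1\le j\le D}j\,v^{1-1/j}r^{D/j-1}$ boundary edges inside the cube. This minimum is at least $v^{1-1/D}$. Let $e_Q$ be the number of edges of $\partial A$ inside $Q$. Since $1\le n_Q\le r^D$,
\begin{align}
n_Q^{2/3}=n_Q^{1-1/D}\,n_Q^{1/D-1/3}\le e_Q\,r^{\max\{0,\,1-D/3\}}.
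\end{align}
Hence $k_Q\le e_Q\,r^{2(\alpha_{\rm c}-\alpha)/3}$. As $\sum_{Q\in\mathcal Q_r}e_Q\le2^D|\partial A|$, we obtain
\begin{align}
\sum_Qk_Q\le2^D|\partial A|\sum_{r=2,4,\dots,L}r^{2(\alpha_{\rm c}-\alpha)/3}.
\label{eq:sumk}
\end{align}
If $D<\alpha<\alpha_{\rm c}$, the exponent in~\eqref{eq:sumk} equals $1-\gamma$. Substituting~\eqref{eq:second} and~\eqref{eq:sumk} in~\eqref{eq:cut} gives our first main result.

\begin{theorem}[Entanglement growth] \label{thm:area}
Let $\alpha>D$. For every region $A$, every initial state and every protocol,
\begin{align}
|S_A(T)-S_A(0)|\le C(1+T)\,|\partial A|\times
\begin{cases}
1,&\alpha>\alpha_{\rm c},\\
\log L,&\alpha=\alpha_{\rm c},\\
L^{1-\gamma},&\alpha<\alpha_{\rm c}.
\end{cases}
\end{align}
\end{theorem}

To apply this to routing, take $A=\{x:x_1<L/2\}$ and the reflection $x_1\mapsto L-1-x_1$. Place each reference qubit on the side where its partner starts. Then $S_A(0)=0$ and $|\partial A|=L^{D-1}$.

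\begin{lemma} \label{lem:fidelity}
A protocol that performs this reflection with fixed fidelity $f>0$ ends with $S_A=\Omega(L^D)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:fidelity}.
\end{IEEEproof}

\begin{cor} \label{cor:lower}
Let $\alpha>D$. Performing the reflection with any fixed positive fidelity takes time $\Omega(L)$ if $\alpha>\alpha_{\rm c}$, time $\Omega(L/\log L)$ if $\alpha=\alpha_{\rm c}$, and time $\Omega(L^\gamma)$ if $\alpha<\alpha_{\rm c}$.
\end{cor}

\section{Long Hops: Spatial Multiplexing and Beamforming} \label{sec:long}

In this section $D/2<\alpha<2D$, so that $0<\gamma<D$. We first route with a small number of strong interaction pulses. We then use arrays of ancillas to make each pulse brief.

\subsection{Spatial Multiplexing} \label{sec:mux}

Consider an auxiliary cubic lattice of side $\ell$, a power of two, whose sites we call {\em nodes}. Each node has a memory of qubits, one of which is its {\em port}. Let $N_z$ be the projector onto $\ket1$ at the port of node $z$. A {\em program} is a sequence of steps of two kinds. In a {\em local step}, each node applies a two-qubit gate of its own within its memory. A {\em pulse of amplitude $\tau$} is a unitary
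\begin{align}
\exp\Big(i\sum_{\{z,z'\}}\theta_{zz'}N_zN_{z'}\Big),\qquad|\theta_{zz'}|\le\tau|z-z'|^{-\alpha}.
\label{eq:pulse}
\end{align}
A program acts on one operand qubit per node. The rest of the memory starts and ends in $\ket0$. The {\em size} of a program is its number of steps plus the number of qubits per node.

We will show that amplitude close to $\ell^{\alpha-D/2}$ suffices for routing, although a direct gate across the lattice needs amplitude of order $\ell^\alpha$. The saving comes from spreading each bit over many couplings with the following precoder.

\begin{lemma}[Precoder] \label{lem:precoder}
Let $K=3000$ and let $m$ be a power of four. There are a matrix $F\in\{\pm1\}^{m\times Km}$, an integer $\kappa\ge1$ and a map $P:\Z^m\to\Z^{Km}$ such that
\begin{align}
FP(v)=\kappa v,\qquad\|P(v)\|_\infty\le\frac{4\kappa}{\sqrt m}\|v\|_\infty.
\end{align}
For fixed $m$, the map $P$ is computed by Boolean circuits of size polynomial in the bit length of $v$.
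\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:precoder}.
\end{IEEEproof}

Give each node an address of $d=D\log_2\ell$ bits by interleaving the binary digits of its coordinates. Nodes whose addresses differ only in the lowest $j$ bits are then within distance $2^{1+j/D}$. Let $G_j$ be the operation that applies a controlled-$Z$ gate to every pair of operands whose addresses differ exactly in bit $j$. Any pair can be left out by temporarily replacing its operands with $\ket0$. A bounded number of calls to $G_j$ and local steps thus gives CNOT or SWAP gates on any chosen set of such pairs.

We construct $G_j$ recursively. Fix $\eta\in(0,1)$ and an even integer $\mu\ge\eta^{-2}$, and put
\begin{align}
m=2^\mu,\qquad\Delta=\lceil\eta d\rceil,\qquad t=\max\{0,\lfloor(j-\Delta)/\mu\rfloor\}.
\end{align}
A {\em block} is a set of $m^t$ nodes whose addresses differ only in the lowest $\mu t$ bits. We index its nodes by $\{1,\dots,m\}^t$. Bit $j$ matches the blocks in disjoint pairs $(B,B')$, and all these pairs work in parallel. If the operands of $B$ and $B'$ are in the computational basis states $\xi,\zeta\in\{0,1\}^{m^t}$, then $G_j$ must produce the phase $e^{i\pi\langle\zeta,\xi\rangle}$. This is done in three stages.

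{\em Precoding.} Regard $u^{(0)}=\xi$ as an array with $t$ axes of length $m$. For $i=1,\dots,t$, form $u^{(i)}$ by replacing each fiber $v$ of $u^{(i-1)}$ along axis $i$ with $P(v)$. Applying $F$ along that axis returns $\kappa u^{(i-1)}$. Thus $u=u^{(t)}$ satisfies
\begin{align}
F^{\otimes t}u=\kappa^t\xi,\qquad\|u\|_\infty\le U:=(4\kappa/\sqrt m)^t.
\label{eq:precoded}
\end{align}
Identify $\{1,\dots,Km\}$ with $\{1,\dots,m\}\times\{1,\dots,K\}$. The first component specifies a node coordinate and the second a memory slot. Each node of $B$ then stores $K^i$ entries of $u^{(i)}$, each with $O(d)$ bits.

To compute $u^{(i)}$, the $m$ nodes on each line along axis $i$ copy their entries of $u^{(i-1)}$ to one another, using CNOT gates along the $\mu$ address bits of that axis. Each node then evaluates its own outputs with a reversible circuit, keeping all intermediate results. Only operations $G_{j'}$ with $j'\le\mu t\le j-\Delta$ are called. If $t=0$, there is nothing to compute.

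{\em Transmission.} Write the entry in slot $c$ of node $z$ as $u_{z,c}=\sum_{\sigma=\pm1}\sum_b\sigma2^bu_{z,c}^{\sigma,b}$, with bits $u_{z,c}^{\sigma,b}$ and $2^b\le U$. For each triple $(c,\sigma,b)$, each $z\in B$ swaps this bit into its port, and each $z'\in B'$ swaps $\zeta_{z'}$ into its port. We apply the pulse with
\begin{align}
\theta_{zz'}=\pi\sigma2^b\kappa^{-t}\,(F^{\otimes t})_{z',(z,c)},\qquad z\in B,\ z'\in B',
\label{eq:theta}
\end{align}
and undo the swaps. By~\eqref{eq:precoded}, the phases add up to $\pi\kappa^{-t}\langle\zeta,F^{\otimes t}u\rangle=\pi\langle\zeta,\xi\rangle$.

{\em Uncomputing.} Transmission is diagonal in the computational basis, so running the precoding backwards clears the memory. By linearity, $G_j$ has been applied exactly to every state.

It remains to count resources. In~\eqref{eq:theta} we have $|\theta_{zz'}|\le\pi4^tm^{-t/2}$, with $t\le d/\mu$ and $m^t\ge2^{j-\Delta-\mu}$. Since $\alpha>D/2$ and $j\le d$, every pulse, at every level of the recursion, has amplitude at most
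\begin{align}
\pi\,4^{d/\mu}\,2^{(\Delta+\mu-j)/2}\,2^{\alpha(1+j/D)}=O\big(2^{3\eta d}\,\ell^{\alpha-D/2}\big).
\label{eq:amp}
\end{align}
The number of recursive calls, of other steps, and of additional memory qubits at one level is at most $V=O(K^{d/\mu}d^{c_0})$, for a constant $c_0$. Each call lowers $j$ by at least $\Delta$, so there are at most $\lceil1/\eta\rceil\le2/\eta$ levels. The size of $G_j$ is therefore at most
\begin{align}
(2V)^{2/\eta}=O\big(K^{2\eta d}\,d^{2c_0/\eta}\big).
\label{eq:size}
\end{align}

By Bene\v{s}'s theorem~\cite{Benes}, every permutation of $\{0,1\}^d$ is a product of $2d-1$ layers, each consisting of disjoint transpositions along one address bit. It thus needs $O(d)$ calls to the operations $G_j$. Recalling that $2^d=\ell^D$ and taking $\eta$ small in~\eqref{eq:amp} and~\eqref{eq:size}, we have proved the following.

\begin{lemma}[Multiplexing] \label{lem:mux}
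For every $\epsilon>0$, every permutation of the nodes is performed exactly by a program of size $O(\ell^\epsilon)$ whose pulses have amplitude $O(\ell^{\alpha-D/2+\epsilon})$.
\end{lemma}

\subsection{Beamforming} \label{sec:beam}

If two qubits are each encoded in $\Psi$ sites by a repetition code, their $\Psi^2$ couplings add coherently. This is the counterpart of the beamforming gain in~\cite{DC}. The encoding is fast by a result of Tran {\em et al.}

\begin{lemma}[Fan-out~\cite{TranGHZ}] \label{lem:fanout}
Let $\alpha<2D$, and consider one qubit at each site of a cube whose side $w$ is a power of two. Suppose that one specified qubit is in the state $c_0\ket0+c_1\ket1$ and the others are in $\ket0$. A protocol within the cube, independent of $c_0$ and $c_1$, maps this state exactly to $c_0\ket{0\cdots0}+c_1\ket{1\cdots1}$ in time $O((\log2w)^C)$.
\end{lemma}
\begin{IEEEproof}
Their argument is recalled in Appendix~\ref{app:fanout}.
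\end{IEEEproof}

We return to the physical lattice, with one ancilla per site. Divide it into {\em cells} of side $w$, the least power of two with $w^D\ge L^\gamma$. Each cell has $\Psi=w^D=\Theta(L^\gamma)$ sites. It will act as one node of the lattice of side $\ell=L/w$.

Fix $\epsilon\in(0,\gamma)$, and take a program from Lemma~\ref{lem:mux}, of size $s=O(L^\epsilon)$ and amplitude $\tau$. In each cell, reserve the ancillas of one corner subcube of side $w/2$ as an {\em array}. Its corner at the center of the cell is the port. The rest of the memory occupies the nearest ancillas outside the array. For large $L$ we have $s\le\Psi/2$, so there are enough of these, and they lie within distance $O(s)$ of the port. A local step takes time $O(s)$: bring the two qubits together by nearest-neighbor swaps, apply the gate, and undo the swaps.

To perform a pulse~\eqref{eq:pulse}, fan out each port over its array of $\Psi'=2^{-D}\Psi$ ancillas. Apply the controlled phase $\theta_{zz'}/\Psi'^2$ between every ancilla of array $z$ and every ancilla of array $z'$, for all $z\ne z'$ simultaneously. Then reverse the fan-out. Two such ancillas are within distance $2w|z-z'|$, so the controlled phases comply with~\eqref{eq:H} if they are applied over a time
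\begin{align}
\frac{\tau(2w)^\alpha}{\Psi'^2}=O\big(L^{\alpha-D/2+\epsilon}\,w^{-3D/2}\big)\stackrel{(a)}{=}O(L^\epsilon),
\end{align}
where $(a)$ holds because $w^{3D/2}\ge L^{3\gamma/2}=L^{\alpha-D/2}$. Every step thus takes time $O(L^\epsilon)$, and the program takes time $O(L^{2\epsilon})$.

Now let a permutation of $\Lambda$ be given. Join the source cell of each data qubit to its destination cell. This gives a $\Psi$-regular bipartite multigraph, which splits into $\Psi$ perfect matchings by K\"onig's theorem. We serve one matching per round.

All ancillas are in $\ket0$ at the start of a round. Each cell swaps its outgoing data qubit into the ancilla at the same site. It moves this qubit to the operand position by fanning it out over all the ancillas of the cell, and then reversing the fan-out that starts from the operand position. The program for the matching is run. The incoming qubit is moved in the same way into the vacated data position, which leaves all ancillas in $\ket0$ again. A round takes time $O(L^{2\epsilon})$.

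After $\Psi$ rounds, every qubit is in its destination cell. Odd-even transposition sorting along a path through each cell finishes the task in time $O(\Psi)$. The total time is $O(L^{\gamma+2\epsilon})$, which gives our second main result.

\begin{theorem}[Long hop] \label{thm:long}
Let $D/2<\alpha<2D$. For every $\epsilon>0$, every permutation can be routed exactly, with one ancilla per site, in time $O(L^{(2\alpha-D)/3+\epsilon})$.
\end{theorem}

\begin{remark}[Array size]
Multiplexing alone calls for pulses of duration about $L^{\alpha-D/2}$. Beamforming alone calls for $\Psi^2\approx L^\alpha$, and hence about $L^{\alpha/2}$ rounds. The exponent $\gamma$ is smaller than both for $D/2<\alpha<2D$. Note also that the protocol uses $\Theta(L^{D-\gamma})$ arrays. This is the order of $k_\Lambda$, the number of sites sampled at the largest scale in Section~\ref{sec:bound} when $A$ is half of the lattice.
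\end{remark}

\section{Short Hops and the Optimal Routing Time} \label{sec:short}

The short hop strategy uses only nearest-neighbor swaps. Alon {\em et al.}~\cite{ACG} showed that $L$ layers of disjoint swaps suffice on a path with $L$ vertices. They also showed that if $r_1$ and $r_2$ layers suffice on two graphs, then $2r_1+r_2$ suffice on their Cartesian product. Hence $(2D-1)L$ layers suffice on $\Lambda$, and $T^*(L)=O(L)$ for every $\alpha$.

For $\alpha>D$, we compare this with Corollary~\ref{cor:lower}. If $\alpha\ge\alpha_{\rm c}$, then $\gamma\ge1$ and short hops match the lower bound, up to a logarithm at $\alpha=\alpha_{\rm c}$. If $\alpha<\alpha_{\rm c}$, then $\alpha<(D+3)/2\le2D$, and Theorem~\ref{thm:long} matches it up to $L^{o(1)}$.

For $\alpha=D$, both upper bounds still apply. Slowing a protocol down by the factor $L^\epsilon$ makes it comply with~\eqref{eq:H} for the exponent $D+\epsilon$. Corollary~\ref{cor:lower} then gives $T^*(L)=\Omega(L^{\min\{1,D/3\}-\epsilon})$ for every small $\epsilon>0$. This completes the proof of the following theorem.

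\begin{theorem}[Optimal routing time] \label{thm:main}
For every $D\ge1$, every $\alpha\ge D$ and every fixed number $a\ge1$ of ancillas per site,
\begin{align}
\lim_{L\to\infty}\frac{\log T^*(L)}{\log L}=\min\Big\{1,\frac{2\alpha-D}{3}\Big\}.
\end{align}
If $\alpha>\alpha_{\rm c}$, then $T^*(L)=\Theta(L)$. Both statements remain true when exact routing is replaced by routing with any fixed positive fidelity.
\end{theorem}

\begin{remark}[When long hops help]
In dimensions $1$, $2$ and $3$, power-law interactions give a polynomial speedup for routing exactly when $\alpha<2$, $\alpha<5/2$ and $\alpha<3$, respectively. For dipolar interactions in the plane ($\alpha=3$), one qubit can cross the lattice in polylogarithmic time, yet a worst-case permutation is at most a constant factor faster than with nearest-neighbor swaps.
\end{remark}

\section{Discussion} \label{sec:discussion}

We record some consequences of the preceding analysis.

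\paragraph{Sharpness of the Area Law}
Start from a product state and create $n/2$ Bell pairs between neighbors. Then route the two qubits of every pair to opposite halves of $\Lambda$. For $D/2<\alpha<(D+3)/2$, Theorem~\ref{thm:long} produces entropy $\Omega(L^D)$ in time $o(L)$. The same protocol is allowed for every smaller $\alpha$. Hence the bound $O((1+T)|\partial A|)$ fails for all $\alpha<(D+3)/2$, and the threshold of Theorem~\ref{thm:area} is exact for $D\le3$.

\paragraph{Instantaneous and Sustained Rates}
The factor $1+T$ cannot be replaced by $T$ when $\alpha<D+1$. If each half of $\Lambda$ starts in a GHZ state, a logical controlled-$Z$ gate creates one bit of entanglement in time $O(L^{\alpha-2D})$, which is $o(1/|\partial A|)$. The threshold $D+1$ of~\cite{Gong} is therefore the right one for instantaneous rates. Theorem~\ref{thm:area} shows that, for $\alpha>\alpha_{\rm c}$, such bursts cannot be sustained.

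\paragraph{Simulating Full Connectivity}
A layer of two-qubit gates on arbitrary disjoint pairs can be executed with two permutations and one layer of nearest-neighbor gates. Conversely, the reflection in Corollary~\ref{cor:lower} is itself a layer of SWAP gates. Theorem~\ref{thm:main} thus also gives the optimal worst-case time for one layer of a fully connected circuit.

\paragraph{The Value of One Ancilla}
Suppose that there are no ancillas and that $\alpha>D/2$. In the setting of Lemma~\ref{lem:fidelity}, the lattice is then maximally mixed at all times, so $\Var(\sum_yY_y)\le\sum_y\|Y_y\|^2$ without any sampling. (Frobenius norm estimates of this kind are used for routing through bottlenecks in~\cite{Bottleneck}.) Expanding the couplings as in step (iii) of Section~\ref{sec:bound}, Lemma~\ref{lem:rate} gives
\begin{align}
\Big|\frac{dS_A}{dt}\Big|\le C\sum_{x\in A}\Big[\sum_{y\notin A}|x-y|^{-2\alpha}\Big]^{1/2}\le CL^{D-1}\sum_{r=1}^Lr^{D/2-\alpha}.
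\end{align}
Routing then takes time at least $L^{\min\{1,\alpha-D/2\}-o(1)}$. For $D/2<\alpha<(D+3)/2$, a single ancilla per site therefore gives a polynomial speedup. On the line with $\alpha=3/2$, for instance, it reduces the time from $\Omega(L/\log L)$ to $L^{2/3+o(1)}$.

\section{Concluding remarks}

We treated a lattice with power-law interactions as a network whose array size can be chosen as a function of its extent. A cut-set bound on accumulated entanglement limits the throughput of this network. Short hops meet the bound above $\alpha_{\rm c}$, and long hops with beamforming and multiplexing meet its exponent below $\alpha_{\rm c}$.

Several questions are not settled here: (i) the routing exponent for $\alpha<D$, and with it the exact area law threshold for $D\ge4$; (ii) the factor $L^{o(1)}$ in the long hop protocol, whose constants are far from practical, and the logarithm at $\alpha=\alpha_{\rm c}$; and (iii) the effect of intermediate measurements with classical feedback.

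\appendix

\subsection{Proof of Lemma~\ref{lem:rate}} \label{app:rate}
Let $\psi=\sum_is_i\,e_i\otimes f_i$ be a Schmidt decomposition, and let $\lambda_i=s_i^2$. The entropy is $\sum_i\varphi(s_i)$, where $\varphi(s)=-s^2\ln s^2$ is even and continuously differentiable, with $\varphi(0)=\varphi'(0)=0$. If $Z$ is the coefficient matrix of $\psi$, the entropy equals $\frac12\Tr\varphi(\hat Z)$, where $\hat Z=\left(\begin{smallmatrix}0&Z\\Z^\dagger&0\end{smallmatrix}\right)$. The trace of a $C^1$ function of a Hermitian matrix is $C^1$, with differential $\Tr(\varphi'(\hat Z)\,d\hat Z)$. The differential of the entropy is therefore $\sum_i\varphi'(s_i)\,{\rm Re}\langle e_i\otimes f_i|d\psi\rangle$. This proves linearity in $h$. A one-sided unitary does not change the $s_i$, so its rate is zero.

Put $d\psi=-i(X\otimes Y)\psi\,dt$, $X_{ik}=\bra{e_i}X\ket{e_k}$ and $Y_{ik}=\bra{f_i}Y\ket{f_k}$. Since ${\rm Im}(X_{ik}Y_{ik})$ is antisymmetric in $i$ and $k$,
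\begin{align}
\Gamma(\psi,X\otimes Y)=-\sum_{i,k}\sqrt{\lambda_i\lambda_k}\,\ln\frac{\lambda_i}{\lambda_k}\;{\rm Im}(X_{ik}Y_{ik}),
\end{align}
where only positive $\lambda_i,\lambda_k$ occur. The geometric mean is at most the logarithmic mean, so $\sqrt{\lambda_i\lambda_k}\,|\ln(\lambda_i/\lambda_k)|\le|\lambda_i-\lambda_k|\le\lambda_i+\lambda_k$. By symmetry and the Cauchy--Schwarz inequality,
\begin{align}
|\Gamma|\le2\sum_i\lambda_i\sum_k|X_{ik}||Y_{ik}|\le2\|X\|\sum_i\lambda_i\|Yf_i\|\le2\|X\|\,\|Y\psi\|.
\end{align}
Subtracting its mean from $Y$ changes $X\otimes Y$ by a one-sided term, which gives~\eqref{eq:rate}. Finally, a Hermitian $h$ on at most four subsystems is a sum of at most $q^8$ Hermitian products $X\otimes Y$ with $\|X\|\|Y\|\le C\|h\|$. \hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:sample}} \label{app:sample}
Subtracting a multiple of the identity from $Y_y$ makes it traceless, at most doubles its norm, and does not affect the variance. So assume $\Tr Y_y=0$. With $\{e_i\}$ the random basis at $y$, let
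\begin{align}
\hat Y_y=(q+1)\sum_i\bra{e_i}Y_y\ket{e_i}\,\ket{e_i}\bra{e_i}.
\end{align}
For a Haar-random unit vector $e$, we have $\E(\ket e\bra e)^{\otimes2}=(I+{\rm SWAP})/(q(q+1))$. It follows that $\E\hat Y_y=Y_y$. Define
\begin{align}
Z_y=\begin{cases}Y_y,&y\notin R,\\[2pt]-\dfrac{1-p_y}{p_y}\,\hat Y_y,&y\in R,\end{cases}\qquad Z=\sum_yZ_y.
\end{align}
The random operators $Z_y$ are independent and have mean zero. Moreover,
\begin{align}
\E\|Z_y\|^2\le\Big(1-p_y+\frac{(q+1)^2(1-p_y)^2}{p_y}\Big)\|Y_y\|^2\le\frac{(q+1)^2}{p_y}\|Y_y\|^2.
\end{align}
On $\psi_\omega$, the operator $Z$ acts as $\sum_{y\notin R}Y_y$ plus a scalar. It also commutes with the measurement projectors. Hence
\begin{align}
\sum_\omega\pi_\omega\Var_{\psi_\omega}\Big(\sum_{y\notin R}Y_y\Big)\le\sum_\omega\pi_\omega\|Z\psi_\omega\|^2=\bra\psi Z^2\ket\psi.
\end{align}
The cross terms of $Z^2$ vanish in expectation, so the right side has expectation at most $\sum_y\E\|Z_y\|^2$. \hfill\IEEEQED

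\subsection{Proof of Lemma~\ref{lem:fidelity}} \label{app:fidelity}
After the reflection, all $n$ Bell pairs straddle the cut. The ideal output $\chi$ is thus maximally entangled, with Schmidt rank $2^n$. Let $\Pi=\ket\chi\bra\chi\otimes I$, where $I$ acts on the ancillas. The final state satisfies $\|\Pi\psi\|^2\ge f$.

Write $\psi=\psi'+\psi''$, where $\psi'$ collects the Schmidt terms with $\lambda_i\ge2^{-n/2}$. Then $\psi'$ has Schmidt rank at most $2^{n/2}$. So does each of its components $\phi$ along the computational basis of the ancillas. The overlap $|\langle\chi|\phi\rangle|$ is at most $2^{-n/2}$ times the sum of the Schmidt coefficients of $\phi$, and hence at most $2^{-n/4}\|\phi\|$. Summing squares gives $\|\Pi\psi'\|\le2^{-n/4}$. Therefore $\|\psi''\|\ge\sqrt f-2^{-n/4}$, and
\begin{align}
S_A(\psi)\ge\|\psi''\|^2\,\frac n2\ln2=\Omega(n).
\end{align}
\hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:precoder}} \label{app:precoder}
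Let $F$ have independent uniform signs, and put $\beta(v)=\|F^{\mathsf T}v\|_1/(Km)$. For a unit vector $v\in\mathbb R^m$, each entry of $F^{\mathsf T}v$ has second moment $1$ and fourth moment at most $3$. By H\"older's inequality, $3^{-1/2}\le\E\beta(v)\le1$. Changing the sign $F_{ij}$ changes $\beta(v)$ by at most $2|v_i|/(Km)$. The bounded differences inequality gives
\begin{align}
\mathbb P\big(|\beta(v)-\E\beta(v)|>1/20\big)\le2e^{-Km/800}.
\end{align}
The unit sphere has a $(1/5)$-net of at most $11^m$ points, and $2\cdot11^me^{-Km/800}<1$. So we can fix an $F$ with $0.52\le\beta\le1.05$ on the net. Since $\beta$ is a seminorm, its maximum on the sphere is at most $1.05/0.8<1.32$. Its minimum is then at least $0.52-1.32/5>1/4$. In particular, $\|F^{\mathsf T}v\|_1\ge m\|v\|_2$ for all $v$.

Let $\xi\in\{0,1\}^m$. For every $v$, we have $\langle\xi,v\rangle\le\sqrt m\|v\|_2\le m^{-1/2}\|F^{\mathsf T}v\|_1$. The last expression is the support function of the convex set $\{Fu:\|u\|_\infty\le m^{-1/2}\}$, so this set contains $\xi$. The polytope $\{u:Fu=\xi,\ \|u\|_\infty\le m^{-1/2}\}$ is nonempty, and it is rational because $\sqrt m$ is an integer. Choose a rational point $u(\xi)$ in it, with $u(0)=0$. Let $\kappa$ be a common denominator of these finitely many points.

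Given $v\in\Z^m$, expand its positive and negative parts in binary. This gives $v=\sum_b2^b(\xi^{+,b}-\xi^{-,b})$ with $\xi^{\pm,b}\in\{0,1\}^m$, where only $2^b\le\|v\|_\infty$ occur. Define
\begin{align}
P(v)=\kappa\sum_b2^b\big(u(\xi^{+,b})-u(\xi^{-,b})\big).
\end{align}
Then $P(v)$ is an integer vector and $FP(v)=\kappa v$. The norm bound follows from $\sum_b2^b\le2\|v\|_\infty$. Computing $P$ requires only lookups in a fixed table, shifts and additions. \hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:fanout}} \label{app:fanout}
Let $t(w)$ be the time needed. For bounded $w$, nearest-neighbor CNOT gates suffice. For larger $w$, let $w_1<w$ be the least power of two with $w_1\ge w^{\alpha/(2D)}$, and divide the cube into subcubes of side $w_1$.

Encode the given qubit in its own subcube. In parallel, encode $\ket+$ in every other subcube. Next, apply the controlled phase $\pi/w_1^{2D}$ between each qubit of the first subcube and each qubit outside it. This takes time $\pi w^\alpha/w_1^{2D}\le\pi$, and acts as a logical controlled-$Z$ gate from the first subcube to each of the others. Decode the other subcubes, apply a Hadamard gate to each decoded qubit, and encode them again. The result is $c_0\ket{0\cdots0}+c_1\ket{1\cdots1}$.

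Thus $t(w)\le3t(w_1)+O(1)$. Since $\log_2w_1\le\frac{\alpha}{2D}\log_2w+1$ and $\alpha<2D$, the recursion has depth $O(\log\log w)$, which proves the claim. \hfill\IEEEQED

\end{document}
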